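\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CD}{{\mathrm{CD}}}
\newcommand{\Lip}{{\mathrm{Lip}}}
\newcommand{\supp}{{\mathrm{supp}\,}}
\newcommand{\ep}{{\epsilon}}
\newcommand{\lm}{{\lambda}}

\begin{document}

\title{Ricci Curvature and the Feller Property for Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Laplacian comparison theorem under Bakry--\'Emery curvature-dimension bounds for complete, locally finite graphs with arbitrary edge weights and vertex measures. It lets us determine exactly which radial bounds on curvature and dimension force the Feller property. The same bounds force stochastic completeness. In particular, the theorems of Yau, Varopoulos and Hsu hold on graphs, with the same optimal decay of curvature as on manifolds. We also prove an interior gradient estimate and, for non-degenerate measures, a sharp dimension-free criterion for stochastic completeness.
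\end{abstract}

\maketitle

\section{Introduction}

On a complete Riemannian manifold, a lower bound on the Ricci curvature keeps heat from reaching infinity in finite time and from arriving from infinity in finite time. The first statement is stochastic completeness and the second is the Feller property. For constant bounds both are due to Yau \cite{Y}, see also Dodziuk \cite{D}. By work of Varopoulos \cite{V} for the first and Hsu \cite{Hsu} for both, it is enough that $\mathrm{Ric}\geq -K(r)$ on the ball of radius $r$, where $\int^\infty dr/\sqrt{K(r)}=\infty$, and this condition is optimal. The geometric input is the Laplacian comparison theorem. We refer to Pigola and Setti \cite{PS} for an account of the subject.

Wojciechowski \cite{W} developed the theory of the Feller property for weighted graphs. He proved a version of Yau's theorem for curvature-type quantities built from the vertex degree and suggested that Hsu's theorem should have a discrete version as well \cite[Remark 4.3]{W}. The results obtained since then point the other way. Hua, M\"unch and Wojciechowski \cite[Section 3]{HMW} found that the threshold for the degree is linear, and not quadratic, in the combinatorial distance. They also showed that no lower bound on the Ollivier curvature or on the dimension-free Bakry--\'Emery curvature implies the Feller property. Hua and M\"unch \cite[Corollary 5.7]{HM} constructed incomplete graphs of positive curvature and finite dimension which are not Feller. As for stochastic completeness, Hua and Lin \cite{HL} derived it from a constant Bakry--\'Emery bound on complete graphs whose measure is bounded below. Hua and M\"unch \cite{HM} asked whether quadratic decay of the curvature can be allowed, and confirmed this for half-lines with the counting measure.

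The obstacle is that no Laplacian comparison theorem has been available for Bakry--\'Emery curvature on general graphs, where there is no chain rule and no Riccati equation along geodesics. For this reason, good cut-off functions appear as a hypothesis in \cite[Section 4.4]{BHLLMY}. Semigroup methods give gradient estimates \cite{HL, KM} and volume doubling \cite{M2, PR, GHH}, but they use a curvature bound on the whole graph along with restrictions on the degree, the weights or the measure. M\"unch's perpetual cutoff method \cite{M1} allows a set of exceptional vertices and gives gradient estimates and distance bounds. For Ollivier curvature there is a comparison theorem in the combinatorial distance \cite{MW}, but by the examples just mentioned it cannot lead to the Feller property.

In this paper we remove the obstacle. Let $\rho$ be the distance to a vertex in an intrinsic metric with finite balls, and suppose that the inequality $\CD(-K(r),n(r))$ holds where $\rho\leq r$. We show that $\rho$ agrees, up to a factor of two, with a function whose gradient is bounded and whose Laplacian is bounded on both sides by a universal multiple of $H(2\rho)$, where
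\[ H(r)=\frac{n(r)}{r}+\sqrt{n(r)K(r)}, \]
see Theorem \ref{t:comparison}. Our main result, Theorem \ref{t:main}, then states that \emph{all such graphs are Feller if and only if}
\[ \int^\infty \frac{dr}{H(r)}=\infty, \]
and that in this case all of them are also stochastically complete. Nothing is assumed about the degree, the measure, the ellipticity or the jump size. For constant $n$ the test is precisely that of Varopoulos and Hsu, and it is sharp for both properties. This gives the discrete Hsu theorem looked for in \cite{W, HMW} and answers the question from \cite{HM} in finite dimension.

On manifolds, cut-off functions with a controlled Laplacian are built from the comparison theorem \cite{SY, G, BS}. We proceed in the opposite direction. On a locally finite graph, every finitely supported function has \emph{some} bound on its Laplacian. We use the function itself to slow the heat flow down to a halt at the edge of its support, and show that running this flow halves the bound at a small cost. The costs are summable, so the initial bound disappears from the final estimate, see Theorem \ref{t:smoothing}. Two ingredients are borrowed: the semigroup interpolation of Bakry and \'Emery \cite{BE, BGL}, and the idea of localizing by a time change, which Thalmaier and Wang \cite{TW} used for diffusions. The argument is entirely local. It also yields an interior gradient estimate of Cheng--Yau type, see Theorem \ref{t:gradient}.

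Without a dimension bound the Feller property is lost, and we show that quadratic decay no longer implies stochastic completeness either. In the setting of \cite{HL} and for concave $K$, the correct test turns out to be $\int^\infty dr/(rK(r))=\infty$, see Theorem \ref{t:infinite}.

Section \ref{s:setting} fixes the notation and lists the known facts that we use. The local theory is developed in Section \ref{s:comparison}. Section \ref{s:criteria} contains the curvature criteria, followed by the examples which prove their sharpness.

\section{Setting}\label{s:setting}

Throughout, $C$ denotes a positive universal constant which may change from line to line, and $\|\cdot\|$ denotes the supremum norm.

\subsection{Weighted graphs and the heat semigroup}

A \emph{graph} $G=(X,b,m)$ consists of a countably infinite set $X$, a measure $m:X\to(0,\infty)$ and a symmetric weight $b:X\times X\to[0,\infty)$ which vanishes on the diagonal. Vertices with $b(x,y)>0$ are \emph{neighbors}. All graphs are connected and every vertex has finitely many neighbors. We put
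\[ q(x,y)=\frac{b(x,y)}{m(x)}, \qquad \deg(x)=\sum_y q(x,y), \qquad Lf(x)=\sum_y q(x,y)(f(y)-f(x)). \]
Thus $-L$ is the formal Laplacian of \cite{W}. We write $C_c(X)$ for the finitely supported functions and $C_0(X)$ for their uniform closure. Let $\Delta$ be the Friedrichs extension of $-L|_{C_c(X)}$ in $\ell^2(X,m)$ and let $P_t=e^{-t\Delta}$, extended to bounded functions. The graph is \emph{Feller} if $P_tC_0(X)\subseteq C_0(X)$ for all $t\geq0$, and \emph{stochastically complete} if $P_t1=1$ for all $t\geq0$.

We need the following tests. Part (a) is contained in \cite[Theorem 3.6]{W} and part (b) in \cite[Theorem 1]{KL}. Part (c) is a special case of \cite[Theorem 4.13]{W} and \cite[Theorem 5]{KLW}.

\begin{proposition}\label{p:tests}
Let $G$ be a graph.
\begin{itemize}
\item[(a)] If a strictly positive $v\in C_0(X)$ satisfies $Lv\leq\alpha v$ for some $\alpha>0$, then $G$ is Feller.
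\item[(b)] $G$ is stochastically complete if and only if $h=0$ is the only solution of $Lh=h$ with $0\leq h\leq1$.
\item[(c)] Let $X=\N_0$, with $b(k,l)>0$ exactly when $|k-l|=1$. Then $G$ is not Feller if and only if
\[ \sum_k\frac{1}{b(k,k+1)}=\infty \quad\textup{and}\quad \sum_k\frac{m(\{l \mid l>k\})}{b(k,k+1)}<\infty, \]
and $G$ is stochastically incomplete if and only if
\[ \sum_k \frac{m(\{l \mid l\leq k\})}{b(k,k+1)}<\infty. \]
\end{itemize}
\end{proposition}

\subsection{Curvature and dimension}

Let
\[ \Gamma(f,g)(x)=\frac12\sum_y q(x,y)(f(y)-f(x))(g(y)-g(x)), \]
and write $\Gamma(f)=\Gamma(f,f)$, $|\nabla f|=\sqrt{\Gamma(f)}$ and $\|\nabla f\|=\sup_X|\nabla f|$. The Cauchy--Schwarz inequality gives $(Lf)^2\leq 2\deg\cdot\,\Gamma(f)$. In place of the chain rule we have, by Taylor's formula,
\begin{equation}\label{e:chain}
|\nabla F(u)|\leq\Lip(F)|\nabla u|, \qquad |LF(u)-F'(u)Lu|\leq\Lip(F')\,\Gamma(u).
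\end{equation}
Writing $(fg)(y)-(fg)(x)=f(x)(g(y)-g(x))+g(y)(f(y)-f(x))$, we also get, for bounded $g$,
\begin{equation}\label{e:product}
\begin{split}
|\Gamma(u,fg)-f\,\Gamma(u,g)|&\leq\|g\|\,|\nabla u|\,|\nabla f|, \\
\big|\,|\nabla(fg)|-|f|\,|\nabla g|\,\big|&\leq\|g\|\,|\nabla f|.
\end{split}
\end{equation}

\begin{definition}
Let $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$. For $K\geq0$ and $1\leq n\leq\infty$, we say that $\CD(-K,n)$ \emph{holds at} $x$ if, for all $f:X\to\R$,
\[ \Gamma_2(f)(x)\geq\frac1n(Lf(x))^2-K\,\Gamma(f)(x). \]
\end{definition}

This is the condition of Bakry and \'Emery \cite{BE}, see \cite{LY} for graphs. On a manifold it says that the dimension is at most $n$ and $\mathrm{Ric}\geq-K$. It gets weaker when $K$ or $n$ is increased. Unless we write $\CD(-K,\infty)$, the dimension is finite.

Expanding the definition gives, as in \cite{LY},
\begin{equation}\label{e:gamma2}
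\begin{split}
4\Gamma_2(f)(x)={}&\sum_{y,z}q(x,y)q(y,z)\big(f(x)-2f(y)+f(z)\big)^2+2(Lf(x))^2\\
&-\sum_y q(x,y)\big(\deg(x)+\deg(y)\big)(f(y)-f(x))^2.
\end{split}
\end{equation}
Let $D(x)$ be the largest degree among $x$ and its neighbors. Then $\Gamma_2(f)\geq\frac12(Lf)^2-D\,\Gamma(f)\geq(Lf)^2-2D\,\Gamma(f)$, so that
\begin{equation}\label{e:trivial}
\CD(-2D(x),1)\textup{ holds at every vertex } x \textup{ of every graph.}
\end{equation}

\subsection{Completeness}

\begin{definition}
An \emph{intrinsic exhaustion} is a function $\rho:X\to[0,\infty)$ with $\Gamma(\rho)\leq1$ for which all the sets $B_R=\{x\mid\rho(x)<R\}$ are finite. A graph which has one is called \emph{complete}.
\end{definition}

The main example is $\rho=d(o,\cdot)$, where $d$ is a metric with finite balls which is intrinsic in the sense that $\sum_y b(x,y)d(x,y)^2\leq m(x)$, see \cite{FLW}. In \cite{HL}, completeness means that there are $\eta_k\in C_c(X)$ with $0\leq\eta_k\uparrow1$ and $\|\nabla\eta_k\|\to0$. The two notions agree: take $\eta_k=(1-\rho/k)_+$ in one direction and $\rho=\sum_k(1-\eta_k)$ along a sparse subsequence in the other.

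\section{Laplacian Comparison}\label{s:comparison}

In this section we first show that a function with bounded gradient can be smoothed using only the curvature on its support. We then deduce the existence of cut-off functions, the comparison theorem and the gradient estimate.

\subsection{A smoothing theorem}

\begin{theorem}\label{t:smoothing}
Let $0\leq f\in C_c(X)$ satisfy $\Gamma(f)\leq1$ and suppose that $\CD(-K,n)$ holds on $\supp f$. For every $\ep>0$ there is a function $u$ such that, on all of $X$,
\[ (f-\ep)_+\leq u\leq f,\qquad \Gamma(u)\leq2,\qquad |Lu|\leq10^4\Big(\frac n\ep+\sqrt{nK}\Big). \]
\end{theorem}

The proof uses a slowed heat flow. Let $\eta\in C_c(X)$ with $0\leq\eta\leq1$. The operator $\eta L$ is bounded on $\ell^\infty(X)$, annihilates constants and has non-negative off-diagonal entries. Hence
\[ Q_t=e^{t\eta L} \]
preserves positivity, $Q_t1=1$, and $Q_tf=f$ outside of $\supp\eta$. The flow does not satisfy a useful curvature bound. However, the defect in Bochner's formula can be estimated by the Laplacian of the initial condition.

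\begin{lemma}\label{l:flow}
Suppose that $\CD(-K,n)$ holds on $\supp\eta$, and that $L\eta\leq\beta$ and $\beta t\leq\frac12$ for some $\beta,t>0$. For $f\in C_c(X)$, let $u_s=Q_sf$ and
\[ M=\sup_{0\leq s\leq t}\|\nabla u_s\|,\qquad E=2t\big(KM^2+2M\|\nabla\eta\|\,\|Lf\|\big). \]
Then the following hold for $0\leq r\leq s\leq t$.
\begin{itemize}
\item[(i)] $\|Lu_s\|\leq2\|Lf\|$ and $\|u_s-f\|\leq2s\|Lf\|$.
\item[(ii)] $\Gamma(u_s)\leq Q_{s-r}\Gamma(u_r)+E$. In particular, $M^2\leq\|\nabla f\|^2+E$.
\item[(iii)] $\eta\,(Lu_t)^2\leq\frac nt\big(\|\nabla f\|^2+E\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
All $u_s$ are supported in one finite set, so $M<\infty$. Since $\partial_sQ_s\eta=Q_s(\eta L\eta)\leq\beta Q_s\eta$, we have
\begin{equation}\label{e:eta}
Q_s\eta\leq e^{\beta s}\eta\leq2\eta \qquad (0\leq s\leq t).
\end{equation}
Put $w_s=Lu_s$. Then $\partial_su_s=\eta w_s=Q_s(\eta Lf)$, so \eqref{e:eta} gives
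\[ \eta|w_s|\leq2\|Lf\|\eta \qquad\textup{and}\qquad |u_s-f|\leq2s\|Lf\|\eta. \]
This proves (i), except for the bound on $w_s(x)$ when $\eta(x)=0$. At such a vertex,
\[ |L(u_s-f)(x)|\leq2s\|Lf\|\sum_yq(x,y)\eta(y)=2s\|Lf\|\,L\eta(x)\leq\|Lf\|, \]
which completes (i).

Next, \eqref{e:product} and (i) give
\begin{align*}
\partial_s\Gamma(u_s)=2\Gamma(u_s,\eta w_s)&\leq2\eta\,\Gamma(u_s,Lu_s)+4M\|\nabla\eta\|\,\|Lf\|\\
&=\eta L\Gamma(u_s)-2\eta\,\Gamma_2(u_s)+4M\|\nabla\eta\|\,\|Lf\|\\
&\leq\eta L\Gamma(u_s)-\frac2n\eta w_s^2+\frac Et.
\end{align*}
This holds on all of $X$, as the curvature is only needed where $\eta>0$. Integrating the derivative of $\tau\mapsto Q_{s-\tau}\Gamma(u_\tau)$ over $[r,s]$, we obtain
\begin{equation}\label{e:duhamel}
\Gamma(u_s)+\frac2n\int_r^sQ_{s-\tau}(\eta w_\tau^2)\,d\tau\leq Q_{s-r}\Gamma(u_r)+E,
\end{equation}
and (ii) follows.

Finally, $\eta w_t=Q_{t-\tau}(\eta w_\tau)$. By the Cauchy--Schwarz inequality and \eqref{e:eta},
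\[ (\eta w_t)^2\leq Q_{t-\tau}\eta\cdot Q_{t-\tau}(\eta w_\tau^2)\leq2\eta\,Q_{t-\tau}(\eta w_\tau^2). \]
Thus $\eta w_t^2\leq2Q_{t-\tau}(\eta w_\tau^2)$. Inserting this into \eqref{e:duhamel} with $r=0$ and $s=t$ gives (iii).
\end{proof}

We now build $\eta$ from $f$ itself. The point of the next lemma is that the cost $\theta$ of halving the bound $\Lambda$ is small when $\Lambda$ is large.

\begin{lemma}\label{l:halving}
Let $0\leq f\in C_c(X)$ and suppose that $\CD(-K,n)$ holds on $\supp f$. Let $A,\Lambda,\delta>0$ with $\|\nabla f\|\leq A$ and $\|Lf\|\leq\Lambda$, and put
\[ \theta=\frac{64nK}{\Lambda^2}+\frac{128n}{\Lambda\delta}. \]
If $\theta\leq\frac12$ and $A^2/(1-\theta)\leq2$, then there is a function $\tilde f$ with
\[ (f-4\delta)_+\leq\tilde f\leq f,\qquad \|\nabla\tilde f\|^2\leq\frac{A^2}{1-\theta},\qquad\|L\tilde f\|\leq\frac\Lambda2. \]
\end{lemma}

\begin{proof}
Let $\eta=\min\{f/\delta,1\}$, $\beta=\Lambda/\delta$ and $t=32n/\Lambda^2$. Then $\|\nabla\eta\|\leq A/\delta$. We have $L\eta\leq Lf/\delta$ where $f\leq\delta$ and $L\eta\leq0$ elsewhere, so $L\eta\leq\beta$. Moreover, $\theta=2tK+4t\beta$, so $\beta t\leq\frac18$ and Lemma \ref{l:flow} applies.

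With $M_1=\max\{M,A\}$ we have $E\leq\theta M_1^2$, and part (ii) of that lemma gives $M_1^2\leq A^2+E\leq A^2+\theta M_1^2$. Therefore,
\[ M_1^2\leq A^2+E\leq\frac{A^2}{1-\theta}\leq2. \]
By parts (i) and (iii), the function $u=Q_tf$ satisfies
\[ \|u-f\|\leq2t\beta\delta\leq\frac\delta4,\qquad (Lu)^2\leq\frac{2n}t=\frac{\Lambda^2}{16}\quad\textup{on }\{f\geq\delta\}. \]

It remains to cut away the region where the flow was slow. Define $F:\R\to\R$ by $F(0)=0$ and $F'(s)=\min\{(s/\delta-2)_+,1\}$, and let $\tilde f=F(u)$. Since $(s-3\delta)_+\leq F(s)\leq(s-2\delta)_+$, we get $(f-4\delta)_+\leq\tilde f\leq f$. Since $\Lip(F)=1$, we get $\|\nabla\tilde f\|\leq M_1$. If $F'(u(x))\neq0$, then $u(x)>2\delta$ and hence $f(x)\geq\delta$. So \eqref{e:chain} gives
\[ |L\tilde f|\leq F'(u)|Lu|+\frac{\Gamma(u)}\delta\leq\frac\Lambda4+\frac2\delta\leq\frac\Lambda2, \]
where the last step uses $\Lambda\delta\geq256n$, a consequence of $\theta\leq\frac12$.
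\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smoothing}]
Let $\Lambda_0=10^4(n/\ep+\sqrt{nK})$. For $j\geq1$, put $\Lambda_j=2^j\Lambda_0$ and $\delta_j=\frac\ep8(\frac23)^j$, and let $\theta_j$ be the corresponding number from Lemma \ref{l:halving}. Then $\sum_{j\geq1}4\delta_j=\ep$ and
\[ \sum_{j\geq1}\theta_j=\frac{64nK}{\Lambda_0^2}\sum_{j\geq1}4^{-j}+\frac{1024n}{\ep\Lambda_0}\sum_{j\geq1}\Big(\frac34\Big)^j\leq\frac{64}{3\cdot10^8}+\frac{3072}{10^4}<\frac12. \]
In particular, $\prod_{j\geq1}(1-\theta_j)\geq\frac12$.

As $Lf$ has finite support, $\|Lf\|\leq\Lambda_J$ for some $J\geq1$. Start with $f_J=f$ and apply Lemma \ref{l:halving} for $j=J,J-1,\dots,1$, with $\Lambda_j$, $\delta_j$ and $A^2=\prod_{i=j+1}^J(1-\theta_i)^{-1}$. This produces functions with
\[ (f_j-4\delta_j)_+\leq f_{j-1}\leq f_j,\quad\ \|\nabla f_{j-1}\|^2\leq\prod_{i=j}^J\frac1{1-\theta_i}\leq2,\quad\ \|Lf_{j-1}\|\leq\Lambda_{j-1}. \]
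The supports do not grow, so the curvature assumption holds at every step. The function $u=f_0$ has the required properties.
\end{proof}

\subsection{Cut-off functions and the comparison theorem}

For the rest of this section, $\rho$ is an intrinsic exhaustion.

\begin{corollary}\label{c:cutoff}
Let $0\leq r<R$ and $\ell=R-r$. If $\CD(-K,n)$ holds on $B_R$, then there is a function $\eta:X\to[0,1]$ with
\[ \|\nabla\eta\|\leq\frac C\ell,\qquad\|L\eta\|\leq\frac C\ell\Big(\frac n\ell+\sqrt{nK}\Big) \]
and
\begin{equation}\label{e:flat}
\eta\leq\frac{12(R-\rho)_+^2}{\ell^2},\qquad 1-\eta\leq\frac{12(\rho-r)_+^2}{\ell^2}.
\end{equation}
In particular, $\eta=1$ where $\rho\leq r$ and $\eta=0$ outside of $B_R$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:smoothing} to $f=(R-\rho)_+$ with $\ep=\ell/2$. Let $\eta=\Phi(2u/\ell)$, where $\Phi(s)=3s^2-2s^3$ for $0\leq s\leq1$ and $\Phi(s)=1$ for $s\geq1$. The bounds on $\nabla\eta$ and $L\eta$ follow from \eqref{e:chain} and $n\geq1$. For \eqref{e:flat}, combine $\Phi(s)\leq3s^2$ and $1-\Phi(s)\leq3(1-s)_+^2$ with $u\leq(R-\rho)_+$ and $1-2u/\ell\leq2(\rho-r)/\ell$.
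\end{proof}

We now allow the bounds to depend on the radius. Given non-decreasing functions $K:[0,\infty)\to[0,\infty)$ and $n:[0,\infty)\to[1,\infty)$, let
\begin{equation}\label{e:H}
H(r)=\frac{n(r)}r+\sqrt{n(r)K(r)}.
\end{equation}
As $rH(r)$ is non-decreasing, we have $H(r)\leq2H(s)$ whenever $r\leq s\leq2r$. Consequently,
\begin{equation}\label{e:dyadic}
\int_1^\infty\frac{dr}{H(r)}=\infty\quad\Longleftrightarrow\quad\sum_{j\geq0}\frac{2^j}{H(2^j)}=\infty.
\end{equation}

\begin{theorem}\label{t:comparison}
Suppose that $\CD(-K(\rho(x)),n(\rho(x)))$ holds at every $x\in X$.
\begin{itemize}
\item[(1)] There is a function $\sigma$ with $\rho/2\leq\sigma\leq2\rho$, $\|\nabla\sigma\|\leq C$ and
\[ |L\sigma|\leq C\,H(2\rho)\qquad\textup{on }\{\rho>0\}. \]
\item[(2)] If $\int_1^\infty dr/H(r)=\infty$, then there is an intrinsic exhaustion $V$ with $|LV|\leq1$.
\end{itemize}
\end{theorem}

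\begin{remark}
In the space form of dimension $n\geq2$ and Ricci curvature $-K$, the Laplacian of the distance function is comparable to $n/r+\sqrt{nK}$. So (1) has the Riemannian order in all three parameters. We do not attempt to find the best constant. As on manifolds \cite{SY, BS}, a two-sided bound can only be expected after a modification of the distance.
\end{remark}

\begin{proof}
For $j\in\Z$, let $\eta_j$ be given by Corollary \ref{c:cutoff} with $r=2^{j-1}$, $R=2^j$ and the constants $K(2^j)$, $n(2^j)$. For coefficients $c_j\in[0,1]$, consider
\[ S=\sum_{j\in\Z}c_j2^{j-1}(1-\eta_j). \]
Let $2^{i-1}<\rho(x)\leq2^i$. Then $\eta_j(x)=0$ for $j<i$ and $\eta_j(x)=1$ for $j>i$, so
\begin{equation}\label{e:size}
\sum_{j<i}c_j2^{j-1}\leq S(x)\leq\sum_{j\leq i}c_j2^{j-1}.
\end{equation}
We claim that
\begin{equation}\label{e:S}
|\nabla S|(x)\leq C,\qquad|LS(x)|\leq C\Big(c_iH(2^i)+\frac1{\rho(x)}\Big).
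\end{equation}

The term with $j=i$ satisfies these bounds by Corollary \ref{c:cutoff}. Let $g$ be the sum of the other terms. Fix $y\in X$ and put $a=|\rho(y)-\rho(x)|$. By \eqref{e:flat},
\[ |\eta_j(y)-\eta_j(x)|\leq\min\{1,48\cdot4^{-j}a^2\}\qquad(j\neq i). \]
Summing separately over $2^j\leq a$ and $2^j>a$ gives $|g(y)-g(x)|\leq Ca$. If $a\leq\rho(x)/2$, then $\rho(y)>2^{i-2}$, only the terms with $j\geq i-1$ contribute, and $|g(y)-g(x)|\leq Ca^22^{-i}$. In all cases,
\[ |g(y)-g(x)|\leq C\min\{a,\ a^2/\rho(x)\}. \]
As $\Gamma(\rho)\leq1$, it follows that $|\nabla g|(x)\leq C$ and $|Lg(x)|\leq C/\rho(x)$. This proves \eqref{e:S}. If $\rho(x)=0$, then $S(x)=0$, and the same argument with no exceptional index gives $|\nabla S|(x)\leq C$.

For (1), take $c_j=1$ for all $j$ and $\sigma=S$. By \eqref{e:size}, $2^{i-1}\leq\sigma(x)\leq2^i$. Both $H(2^i)$ and $1/\rho(x)$ are at most $2H(2\rho(x))$, so \eqref{e:S} gives the remaining claims.

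For (2), take $c_j=\min\{1,1/H(2^j)\}$. Then $\sum_{j\geq0} c_j2^j=\infty$ by \eqref{e:dyadic}, so $S$ has finite sublevel sets by \eqref{e:size}. By \eqref{e:S} and the finiteness of $B_1$, both $|\nabla S|$ and $|LS|$ are bounded. Let $V$ be a small positive multiple of $S$.
\end{proof}

\subsection{An interior gradient estimate}

The same tools give a counterpart, for bounded functions, to the estimate of Cheng and Yau \cite{CY}. It is not used in Section \ref{s:criteria}. Here $K$ and $n$ are again constants.

\begin{theorem}\label{t:gradient}
Suppose that $\CD(-K,n)$ holds on $B_R$. If $|h|\leq1$ on $X$ and $|Lh|\leq\lm$ on $B_R$, then
\[ |\nabla h|\leq C\Big(\frac{\sqrt n}R+\sqrt K+\sqrt\lm\Big)\qquad\textup{on }B_{R/2}. \]
\end{theorem}

\begin{proof}
Let $x$ maximize $(R-\rho)|\nabla h|$ on $B_R$, and put $A=|\nabla h|(x)$ and $\delta=(R-\rho(x))/2$. Let $\eta$ be the cut-off function for the radii $\rho(x)$ and $\rho(x)+\delta$. Then $\eta(x)=1$ and $|\nabla h|\leq2A$ on $\supp\eta$. Choose $\beta=C(n/\delta^2+K+\lm)$ so that it dominates $K$, $\lm$, $\|L\eta\|$ and $\|\nabla\eta\|^2$. It suffices to prove that $A\leq C\sqrt\beta$, since on $B_{R/2}$ we have $R|\nabla h|\leq4\delta A$, and $\delta\leq R$.

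We first estimate the slowed flow at $x$. For $f\in C_c(X)$, let
\[ N(f)=\|\nabla f\|+\beta^{-1/2}\|Lf\|, \]
and let $\beta t\leq\frac18$. In Lemma \ref{l:flow} we have $E\leq2\beta t(M^2+2MN(f))$ and $M^2\leq N(f)^2+E$. Hence
\[ M\leq2N(f),\qquad E\leq16\beta tN(f)^2,\qquad N(Q_tf)\leq4N(f). \]
Since $Q_s(1-\eta)(x)=\eta(x)-Q_s\eta(x)\leq\beta s$, Lemma \ref{l:flow} (ii) gives, for $0\leq r\leq t$,
\[ \Gamma(u_t)(x)\leq Q_{t-r}(\eta\,\Gamma(u_r))(x)+20\beta tN(f)^2. \]
We average over $r$ and use $\partial_rQ_{t-r}(u_r^2)=-2Q_{t-r}(\eta\,\Gamma(u_r))$ to get
\begin{equation}\label{e:reverse}
|\nabla Q_tf|(x)\leq t^{-1/2}\|f\|+5(\beta t)^{1/2}N(f).
\end{equation}

Now let $g=\eta h$ and $t_k=2^{-k}t$. We have the uniformly convergent telescoping sum
\[ g=Q_tg+\sum_{k\geq1}Q_{t_k}(g-Q_{t_k}g). \]
Here $\|g-Q_{t_k}g\|\leq2t_k\sqrt\beta N(g)$ by Lemma \ref{l:flow} (i), and $N(g-Q_{t_k}g)\leq5N(g)$. Applying \eqref{e:reverse} to each term gives
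\begin{equation}\label{e:landau}
|\nabla g|(x)\leq t^{-1/2}+C(\beta t)^{1/2}N(g).
\end{equation}
By \eqref{e:product}, $|\nabla g|(x)\geq A-\sqrt\beta$ and $\|\nabla g\|\leq2A+\sqrt\beta$. On $\supp\eta$,
\[ |Lg|=|\eta Lh+hL\eta+2\Gamma(\eta,h)|\leq2\beta+4A\sqrt\beta, \]
and elsewhere $|Lg|\leq L\eta\leq\beta$. Thus $N(g)\leq6A+3\sqrt\beta$. If we take $\beta t$ to be a small universal constant, then \eqref{e:landau} becomes $A\leq C\sqrt\beta+A/2$.
\end{proof}

\section{Curvature Criteria}\label{s:criteria}

We now turn to the behavior of the heat semigroup at infinity. Each of the two theorems below consists of a criterion and its converse. The converses are proved by the examples in Subsection \ref{ss:examples}.

\subsection{The finite dimensional case}

\begin{theorem}\label{t:main}
Let $K:[0,\infty)\to[0,\infty)$ and $n:[0,\infty)\to[1,\infty)$ be non-decreasing. Let $\mathcal G$ be the class of graphs which have an intrinsic exhaustion $\rho$ such that $\CD(-K(\rho(x)),n(\rho(x)))$ holds at all but finitely many vertices $x$. Consider the condition
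\begin{equation}\label{e:test}
\int_1^\infty\frac{dr}{n(r)/r+\sqrt{n(r)K(r)}}=\infty.
\end{equation}
\begin{itemize}
\item[(1)] If \eqref{e:test} holds, then every graph in $\mathcal G$ is Feller and stochastically complete.
\item[(2)] If \eqref{e:test} fails, then $\mathcal G$ contains a graph which is not Feller. If, in addition, $n$ is bounded, then $\mathcal G$ also contains a stochastically incomplete graph.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] For constant $n$ and $K>0$, condition \eqref{e:test} is equivalent to $\int^\infty dr/\sqrt{K(r)}=\infty$, the condition of \cite{V, Hsu}. It allows $K(r)$ to grow like $r^2\log^2r$. For constant $K$, it allows the dimension to grow like $r^2\log r$.
\item[(ii)] Completeness cannot be omitted, by \cite[Corollary 5.7]{HM}.
\item[(iii)] For unbounded $n$, we claim sharpness only for the Feller property.
\end{itemize}
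\end{remark}

\begin{proof}[Proof of Theorem \ref{t:main} (1)]
By \eqref{e:trivial}, there is a constant $K_0$ such that the curvature bound holds at every vertex once $K$ is replaced by $K+K_0$. As $\sqrt{nK_0}\leq n/r+K_0r$, this replaces $H(r)/r$ by at most $2H(r)/r+K_0$, so the series in \eqref{e:dyadic} still diverges. Theorem \ref{t:comparison} now provides an intrinsic exhaustion $V$ with $|LV|\leq1$.

The function $v=1/(1+V)$ is positive, lies in $C_0(X)$ and satisfies
\[ Lv(x)=v(x)^2\Big(-LV(x)+\sum_yq(x,y)\,v(y)\,(V(y)-V(x))^2\Big)\leq3v(x). \]
Hence $G$ is Feller by Proposition \ref{p:tests} (a).

Let $0\leq h\leq1$ with $Lh=h$, and let $\ep>0$. The function $h-\ep V$ attains its maximum at some vertex $x$, and there $h(x)=Lh(x)\leq\ep LV(x)\leq\ep$. Thus $h-\ep V\leq\ep$ on $X$. Letting $\ep\to0$ gives $h=0$, so $G$ is stochastically complete by Proposition \ref{p:tests} (b).
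\end{proof}

\subsection{The infinite dimensional case}

Section \ref{s:comparison} is not available when $n=\infty$. For stochastic completeness we can localize in another way, by adding a potential which cancels the negative curvature far out.

\begin{theorem}\label{t:infinite}
Let $K:[0,\infty)\to[1,\infty)$ be non-decreasing and concave. Let $\mathcal G_\infty$ be the class of graphs with $\inf_X m>0$ which have an intrinsic exhaustion $\rho$ such that $\CD(-K(\rho(x)),\infty)$ holds at all but finitely many vertices $x$. Then every graph in $\mathcal G_\infty$ is stochastically complete if and only if
\begin{equation}\label{e:test2}
\int_1^\infty\frac{dr}{rK(r)}=\infty.
\end{equation}
\end{theorem}

\begin{remark}
For constant $K$ this is the theorem of Hua and Lin \cite{HL}. Condition \eqref{e:test2} allows $K(r)$ to grow like $\log r$, but not like $(\log r)^{1+\ep}$. The same borderline was found for Ollivier curvature and the combinatorial distance in \cite{MW}.
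\end{remark}

\begin{proof}[Proof of sufficiency]
By \eqref{e:trivial}, after multiplying $K$ by a constant we may assume that the curvature bound holds everywhere. For $j\geq0$, put
\[ K_j=K(2^j),\qquad\lm_j=3K_j,\qquad W_j=(K(\rho)-K_j)_+. \]
Then $\sum_j1/\lm_j=\infty$ by \eqref{e:test2}. By concavity, the slope of $K$ on $[2^j,\infty)$ is at most $2^{-j}K_j$, so $\|\nabla W_j\|\leq2^{-j}K_j$.

Let $0\leq h\leq1$ with $Lh=h$. Fix $\ep\in(0,1)$ and $J\in\N$. Starting from $u_J=(1-\ep)(1-2^{-J}\rho)_+$, define $u_{J-1},\dots,u_0$ by
\begin{equation}\label{e:resolvent}
(\lm_j+W_j-L)u_j=\lm_ju_{j+1}.
\end{equation}
We take the solution which the Riesz representation theorem gives in the closure of $C_c(X)$ with respect to $\sum_X(\Gamma(u)+(\lm_j+W_j)u^2)\,m$. Since $\inf_X m>0$, both $u_j$ and $\Gamma(u_j)$ belong to $C_0(X)$.

We first bound $u_j$. Let $c_J=\ep$ and $c_j=\min\{1,(1+1/\lm_j)c_{j+1}\}$. Then $1-c_jh\geq0$ and
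\[ (\lm_j+W_j-L)(1-c_jh)\geq\lm_j-c_j(\lm_j-1)h\geq\lm_j(1-c_{j+1}h). \]
If $-u_j$ or $u_j-(1-c_jh)$ were positive somewhere, then it would attain a positive maximum, because $u_j\in C_0(X)$. So the maximum principle and downward induction give
\begin{equation}\label{e:upper}
0\leq u_j\leq1-c_jh.
\end{equation}

Next we bound $A_j=\|\nabla u_j\|$. For $j<J$, the function $\Gamma(u_j)$ attains its maximum at some vertex. There, by \eqref{e:resolvent}, \eqref{e:product} and $\|u_j\|\leq1$,
\begin{align*}
0\geq\tfrac12L\Gamma(u_j)&=\Gamma_2(u_j)+\Gamma(u_j,Lu_j)\\
&\geq\big(\lm_j+W_j-K(\rho)\big)A_j^2-2^{-j}K_jA_j-\lm_jA_jA_{j+1}.
\end{align*}
As $\lm_j+W_j-K(\rho)\geq2K_j$, we get $A_j\leq\frac32A_{j+1}+2^{-j-1}$. Together with $A_J\leq2^{-J}$, this gives $A_j\leq2^{1-j}$ for all $j\leq J$.

Finally, fix $o\in X$ and $0\leq I<J$ with $2^I\geq\rho(o)$. For $I\leq j<J$ we have $W_j(o)=0$, so
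\[ |u_j(o)-u_{j+1}(o)|=\frac{|Lu_j(o)|}{\lm_j}\leq2^{1-j}\sqrt{2\deg(o)}. \]
Because $\sum_j1/\lm_j=\infty$, we have $c_I=1$ for all large $J$. Then \eqref{e:upper} yields
\[ 1-h(o)\geq u_I(o)\geq(1-\ep)(1-2^{-J}\rho(o))-2^{2-I}\sqrt{2\deg(o)}. \]
Letting $J\to\infty$, then $I\to\infty$ and $\ep\to0$, we find $h(o)=0$. Proposition \ref{p:tests} (b) finishes the proof.
\end{proof}

\subsection{Examples and sharpness}\label{ss:examples}

We use half-lines on which one of the two jump rates is constant, as in \cite[Section 3]{HMW}. Any positive rates $q(k,k+1)$ and $q(k+1,k)$ on $\N_0$ come from a graph: put $m(0)=1$ and
\[ b(k,k+1)=m(k)q(k,k+1)=m(k+1)q(k+1,k). \]
Given $\alpha>0$ and positive numbers $d_k$, the \emph{inward chain} has $q(k,k-1)=d_k$ and $q(k,k+1)=\alpha$. The \emph{outward chain} has $q(k,k+1)=d_k$ and $q(k,k-1)=\alpha$.

\begin{lemma}\label{l:chains}
These chains have the following properties.
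\begin{itemize}
\item[(i)] If $\sum_k1/d_k<\infty$, then the inward chain is not Feller, and the outward chain is stochastically incomplete with $\inf m>0$.
\item[(ii)] In either chain, let $k\geq2$, let $k'$ be the neighbor reached at rate $d_k$ and let $k''$ be the other neighbor. With $a=f(k')-f(k)$ and $c=f(k'')-f(k)$,
\[ 4\Gamma_2(f)(k)\geq d_k(d_k-d_{k'})a^2+3\alpha(d_{k''}-d_k)c^2+2\alpha d_k(a+c)^2. \]
\end{itemize}
\end{lemma}

\begin{proof}
In the inward chain, $m(k+1)/m(k)\to0$. So $b(k,k+1)=\alpha m(k)\to0$ and, for large $k$,
\[ m(\{l\mid l>k\})\leq2m(k+1)=2b(k,k+1)/d_{k+1}. \]
In the outward chain, $m(k+1)/m(k)\to\infty$. So $\inf m>0$ and, for large $k$,
\[ m(\{l\mid l\leq k\})\leq2m(k)=2b(k,k+1)/d_k. \]
Now (i) follows from Proposition \ref{p:tests} (c).

For (ii), keep only the terms with $z=k$ in the first sum of \eqref{e:gamma2}. This bounds $4\Gamma_2(f)(k)$ from below by
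\begin{multline*}
4\alpha d_ka^2+4\alpha d_{k''}c^2+2(d_ka+\alpha c)^2\\
-d_k(d_k+d_{k'}+2\alpha)a^2-\alpha(d_k+d_{k''}+2\alpha)c^2,
\end{multline*}
which equals the stated expression.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} (2)]
Write $K_j=K(2^j)$, $n_j=n(2^j)$ and $p_j=1/H(2^j)$. By \eqref{e:dyadic}, $\sum_{j\geq0}2^jp_j<\infty$. By \eqref{e:H}, for each $j$ we have
\begin{equation}\label{e:alternative}
2n_jp_j\geq2^j\qquad\textup{or}\qquad4n_jK_jp_j^2\geq1.
\end{equation}
The function
\[ \varphi(r)=16\sum_{j\geq0}p_j(4-2^{-j}r)_+ \]
is positive, decreasing and integrable on $[0,\infty)$. Define $r_0=0$ and, for $k\geq1$,
\[ s_k=\varphi(r_{k-1}),\qquad r_k=r_{k-1}+s_k. \]
Then $r_k\to\infty$ and $s_k\downarrow0$. Also, $s_k^2\leq\int_{r_{k-1}}^{r_k}\varphi((r-s_1)_+)\,dr$, so $\sum_ks_k^2<\infty$. In both examples we take $\rho(k)=r_k$. Below, $k$ is large and $j$ is determined by $2^j\leq r_k<2^{j+1}$. By monotonicity of $K$ and $n$, it suffices to check $\CD(-K_j,n_j)$ at $k$.

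Consider the inward chain with $d_k=s_k^{-2}$ and $\alpha=s_1^{-2}$. It is not Feller by Lemma \ref{l:chains} (i), and $2\Gamma(\rho)(l)\leq1+\alpha s_{l+1}^2\leq2$ for all $l$. In the notation of Lemma \ref{l:chains} (ii), we have $Lf(k)=(d_k-\alpha)a+\alpha(a+c)$, and $d_k\geq4\alpha$ for large $k$. Hence
\[ (Lf(k))^2\leq2d_k^2a^2+2\alpha^2(a+c)^2\qquad\textup{and}\qquad2\Gamma(f)(k)\geq d_ka^2. \]
Since $d_{k+1}\geq d_k$ and $2\alpha d_k\geq8\alpha^2/n_j$, that lemma gives, at $k$,
\[ 4\Big(\Gamma_2(f)+K_j\Gamma(f)-\frac{(Lf)^2}{n_j}\Big)\geq d_k^2a^2\Big(1-\frac{s_k^2}{s_{k-1}^2}+2K_js_k^2-\frac8{n_j}\Big). \]
The $j$-th term of $\varphi$ shows that $s_k\geq16p_j$ and
\[ s_{k-1}-s_k=\varphi(r_{k-2})-\varphi(r_{k-1})\geq16p_j2^{-j}s_{k-1}. \]
So $1-s_k^2/s_{k-1}^2\geq16p_j2^{-j}\geq8/n_j$ in the first case of \eqref{e:alternative}, and $2K_js_k^2\geq8/n_j$ in the second. Thus $\CD(-K_j,n_j)$ holds at $k$ and the chain belongs to $\mathcal G$.

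Now suppose that $n$ is bounded by $\bar n$. Consider the outward chain with $d_k=1/(\bar ns_{k+1}^2)$ and $\alpha=d_0$. It is stochastically incomplete, and again $\Gamma(\rho)\leq1$. Since $p_j\to0$, the second case of \eqref{e:alternative} holds for all large $j$. For large $k$ we have $r_{k+1}\leq3\cdot2^j$, so $s_{k+2}\geq16p_j$ and
\[ 2D(k)\leq4d_{k+1}\leq\frac1{64\,\bar np_j^2}\leq K_j. \]
By \eqref{e:trivial}, this chain also belongs to $\mathcal G$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{t:infinite}]
Suppose that \eqref{e:test2} fails. Consider the outward chain with $\alpha=d_0=1$ and $\rho(k)=r_k$, where $r_0=0$ and
\[ r_{k+1}=r_k+d_k^{-1/2},\qquad d_{k+1}=d_k+\tfrac12K(r_k). \]
Clearly $\Gamma(\rho)\leq1$. If $(r_k)$ were bounded, then $d_k=O(k)$ and $\sum_kd_k^{-1/2}=\infty$, a contradiction. So $\rho$ is an intrinsic exhaustion. For $k\geq2$, Lemma \ref{l:chains} (ii) gives
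\[ 4\Gamma_2(f)(k)\geq-\tfrac12K(r_k)d_ka^2-\tfrac32K(r_{k-1})c^2\geq-4K(r_k)\Gamma(f)(k). \]

By Lemma \ref{l:chains} (i), it remains to show that $\sum_k1/d_k<\infty$. For $k\geq2$ we have $r_k\leq2r_{k-1}$. By concavity, $K(r_k)\leq2K(r_{k-1})\leq4d_k$, and so $d_{k+1}\leq3d_k$. Therefore,
\[ \sqrt{d_{k+1}}-\sqrt{d_k}\geq\frac{K(r_k)}{6\sqrt{d_k}}\geq\frac1{12}\int_{r_k}^{r_{k+1}}K(r)\,dr. \]
Summing, and using $\int_{r/2}^rK\geq rK(r)/4$, we get $r_{k+1}K(r_{k+1})\leq C\sqrt{d_k}$ for large $k$. Hence
\[ \frac1{d_k}=\frac{r_{k+1}-r_k}{\sqrt{d_k}}\leq C\int_{r_k}^{r_{k+1}}\frac{dr}{rK(r)}, \]
which is summable.
\end{proof}

\begin{example}
We close by noting that the hypothesis of Theorem \ref{t:main} is much weaker than the degree bound which would imply it through \eqref{e:trivial}. Let $X=\N$ be the half-line with $b(k,k+1)=1$ and $m(k)=k^{-2}$. Then $\rho(k)=\frac12\log k$ is an intrinsic exhaustion, and the degree $2k^2$ grows exponentially in $\rho$. For $k\geq3$, let $a=f(k-1)-f(k)$ and $c=f(k+1)-f(k)$. Keeping the terms with $z=k$ in \eqref{e:gamma2} gives, at $k$,
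\[ 2\Gamma_2(f)\geq(Lf)^2+2k(c-a)Lf+2\Gamma(f)\geq\tfrac12(Lf)^2-6\Gamma(f). \]
So $\CD(-3,4)$ holds outside of a finite set, and the theorem applies. This graph lies on the border of the Feller property: it is shown in \cite[Section 4.4]{W} that the property fails when $m(k)$ is replaced by $k^{-2-\ep}$ for any $\ep>0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BE} D. Bakry and M. \'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BHLLMY} F. Bauer, P. Horn, Y. Lin, G. Lippner, D. Mangoubi and S.-T. Yau, \emph{Li-Yau inequality on graphs}, J. Differential Geom. \textbf{99} (2015), 359--405; arXiv:1306.2561.

\bibitem{BS} D. Bianchi and A. G. Setti, \emph{Laplacian cut-offs, porous and fast diffusion on manifolds and other applications}, Calc. Var. Partial Differential Equations \textbf{57} (2018), Art. 4.

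\bibitem{CY} S. Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem{D} J. Dodziuk, \emph{Maximum principle for parabolic inequalities and the heat flow on open manifolds}, Indiana Univ. Math. J. \textbf{32} (1983), 703--716.

\bibitem{FLW} R. L. Frank, D. Lenz and D. Wingert, \emph{Intrinsic metrics for non-local symmetric Dirichlet forms and applications to spectral theory}, J. Funct. Anal. \textbf{266} (2014), 4765--4808.

\bibitem{G} B. G\"uneysu, \emph{Sequences of Laplacian cut-off functions}, J. Geom. Anal. \textbf{26} (2016), 171--184.

\bibitem{GHH} Q. Guo, X. Huang and Y. C. Huang, \emph{Nonnegative Bakry--\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities}, arXiv:2607.15522.

\bibitem{Hsu} P. Hsu, \emph{Heat semigroup on a complete Riemannian manifold}, Ann. Probab. \textbf{17} (1989), 1248--1254.

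\bibitem{HL} B. Hua and Y. Lin, \emph{Stochastic completeness for graphs with curvature dimension conditions}, Adv. Math. \textbf{306} (2017), 279--302.

\bibitem{HM} B. Hua and F. M\"unch, \emph{Ricci curvature on birth-death processes}, arXiv:1712.01494.

\bibitem{HMW} B. Hua, F. M\"unch and R. K. Wojciechowski, \emph{Coverings and the heat equation on graphs: stochastic incompleteness, the Feller property and uniform transience}, Trans. Amer. Math. Soc. \textbf{372} (2019), 5123--5151; arXiv:1802.06879.

\bibitem{KL} M. Keller and D. Lenz, \emph{Dirichlet forms and stochastic completeness of graphs and subgraphs}, J. Reine Angew. Math. \textbf{666} (2012), 189--223.

\bibitem{KLW} M. Keller, D. Lenz and R. K. Wojciechowski, \emph{Volume growth, spectrum and stochastic completeness of infinite graphs}, Math. Z. \textbf{274} (2013), 905--932.

\bibitem{KM} M. Keller and F. M\"unch, \emph{Gradient estimates, Bakry-Emery Ricci curvature and ellipticity for unbounded graph Laplacians}, arXiv:1807.10181.

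\bibitem{LY} Y. Lin and S.-T. Yau, \emph{Ricci curvature and eigenvalue estimate on locally finite graphs}, Math. Res. Lett. \textbf{17} (2010), 343--356.

\bibitem{M1} F. M\"unch, \emph{Perpetual cutoff method and discrete Ricci curvature bounds with exceptions}, arXiv:1812.02593.

\bibitem{M2} F. M\"unch, \emph{Li-Yau inequality under $CD(0,n)$ on graphs}, arXiv:1909.10242.

\bibitem{MW} F. M\"unch and R. K. Wojciechowski, \emph{Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds}, Adv. Math. \textbf{356} (2019), 106759.

\bibitem{PR} H. Pajot and E. Russ, \emph{Infinite graphs satisfying the Bakry-Emery curvature condition $CD(0,n)$: the modified heat equation and applications to geometric analysis}, arXiv:2507.19235.

\bibitem{PS} S. Pigola and A. G. Setti, \emph{The Feller property on Riemannian manifolds}, J. Funct. Anal. \textbf{262} (2012), 2481--2515.

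\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Lectures on differential geometry}, International Press, 1994.

\bibitem{TW} A. Thalmaier and F.-Y. Wang, \emph{Gradient estimates for harmonic functions on regular domains in Riemannian manifolds}, J. Funct. Anal. \textbf{155} (1998), 109--124.

\bibitem{V} N. Th. Varopoulos, \emph{Potential theory and diffusion on Riemannian manifolds}, Conference on harmonic analysis in honor of Antoni Zygmund, Wadsworth, 1983, 821--837.

\bibitem{W} R. K. Wojciechowski, \emph{The Feller property for graphs}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4415--4431; arXiv:1411.0639.

\bibitem{Y} S.-T. Yau, \emph{On the heat kernel of a complete Riemannian manifold}, J. Math. Pures Appl. (9) \textbf{57} (1978), 191--201.

\end{thebibliography}

\end{document}
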